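# Comments on Six Derivative Operators in Theories with Sixteen Supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the terms with fewer than eight derivatives along the flat directions of maximally supersymmetric Yang–Mills theory in four and three dimensions, for every gauge group. In four dimensions the six derivative terms arise only at two loops, and the five and seven derivative terms vanish. Hence the effective action is independent of the coupling and the theta angle through seven derivatives. In three dimensions the six derivative coupling is corrected by instantons, and we sum them in closed form. Both results follow from a Poisson equation imposed by supersymmetry, together with the behavior near the singularities of the moduli space.

## 1. Introduction

Along the flat directions of a supersymmetric theory it is useful to order the effective action by weight. A scalar has weight zero, a fermion has weight one half, and a derivative or a field strength has weight one. By a term with $w$ derivatives we mean any term of weight $w$. With sixteen supercharges, an integral over all of superspace would have weight at least eight. One might therefore hope to control everything below this weight.

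Dine and Seiberg [1] took the first step for gauge group $SU(2)$. They showed that the weight four terms of the $N=4$ theory in four dimensions are one loop exact, and that in three dimensions they receive instanton corrections. These instantons were computed in [2] and summed in [3]. Weight four at higher rank was treated in [4,5,6]. At rank one, the weight six terms and certain higher terms are fixed by those of weight four [7,8].

At higher rank there is a new coupling of weight six, of the form $D^2F^4$, and less is known about it. In quantum mechanics, Sethi and Stern [6] proved that the twelve fermion terms are two loop exact for $SU(3)$. For larger groups they expected some of these terms to be renormalized, as suggested by [9]. In four dimensions, Dine and Gray [10] showed that particular terms are protected when the expectation values are hierarchical. In six dimensions the two loop $D^2F^4$ term was computed in [11]. Its exactness was conjectured in [11,12], and [12] notes the lack of a theorem beyond $SU(3)$. For string vacua with sixteen supercharges, Bossard, Cosnier-Horeau and Pioline [13] derived differential equations for the analogous coupling and conjectured a solution.

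Here we settle the question for gauge theories in $d=4$ and $d=3$. Let $V$ be the Cartan subalgebra, of dimension $r$. The canonically normalized moduli are $X^A_I$, with $A=1,\dots,r$ and $I=1,\dots,n$. We have $n=6$ in $d=4$, and $n=8$ in $d=3$ after dualizing the photons. We absorb the gauge coupling into the roots, so that the W bosons have masses $|\alpha\cdot X|$. For a complex scalar $Z$, the four point amplitude is

$$
{\cal A}(Z_A,Z_B,\bar Z_C,\bar Z_D)=s^2\left(f_{ABCD}+s\,G_{AD,BC}-t\,G_{AB,CD}+\dots\right). \tag{1.1}
$$

Here $s=(p_1+p_2)^2$ and $t=(p_2+p_3)^2$. The weight four coupling $f$ is totally symmetric. The weight six coupling $G$ has the symmetries of a Riemann tensor.

A *triple* is an unordered set of roots $T=\{\alpha,\beta,\gamma\}$ with $\alpha+\beta+\gamma=0$, taken up to overall sign. We write $\omega_{AB}=\alpha_A\beta_B-\alpha_B\beta_A$, and $N_T$ for the structure constant in $[E_\alpha,E_\beta]=N_TE_{\alpha+\beta}$, with unit normalized $E_\alpha$. In four dimensions we will show that, exactly,

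$$
G_{AB,CD}=\frac1{32\pi^4}\sum_T\frac{N_T^2\,\omega_{AB}\,\omega_{CD}}{|\alpha\cdot X|^2\,|\beta\cdot X|^2\,|\gamma\cdot X|^2}. \tag{1.2}
$$

In three dimensions the exact answer is the sum over images (5.3). In both cases $f$ and $G$ determine all terms through weight seven.

We use three inputs.

* The moduli space is the usual flat orbifold [14], and the effective action is regular away from its interacting singularities.
* Near a generic singular point the physics is that of a rank one superconformal theory and $r-1$ free multiplets, perturbed by irrelevant operators.
* The supersymmetric deformations of superconformal theories are those classified in [15].

We do not assume S-duality or any relation to string theory. The classification uses Lorentz invariance, so we make no claim about quantum mechanics.

In section 2 we derive the constraints of supersymmetry and a uniqueness statement. In section 3 we fix one constant by a two loop computation and solve the constraints. Sections 4 and 5 treat four and three dimensions. In section 6 we show that the weight seven terms vanish.

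## 2. Supersymmetric terms with fewer than eight derivatives

At a generic vacuum the light fields form $r$ free multiplets, which are themselves a superconformal theory. Suppose that two supersymmetric effective actions agree below weight $w$. Their difference at weight $w$ is then invariant under the free supersymmetry, up to total derivatives and equations of motion. We call such a term a first order deformation.

According to [15], the irrelevant supersymmetric deformations of a superconformal theory with sixteen supercharges are the following operators $Q^m{\cal O}$. The table gives the Dynkin labels of the scalar primary ${\cal O}$ and the dimension $\Delta$ of the deformation.

| $m$ | ${\cal O}$ in $d=4$ | $\Delta$ | ${\cal O}$ in $d=3$ | $\Delta$ |
|---|---|---|---|---|
| 8 | $(0,R,0)$, $R\ge4$ | $\ge8$ | $(0,0,0,R)$ or $(0,0,R,0)$, $R\ge4$ | $\ge6$ |
| 10 | none | | $(0,0,R_3,R_4)$, $R_3,R_4\ge2$ | $\ge7$ |
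| 12 | $(R_1,R_2,R_1)$, $R_1\ge2$ | $\ge10$ | $(0,R_2,R_3,R_4)$, $R_2\ge2$ | $\ge8$ |
| 14 | $(R_1,R_2,R_3)$, $R_3>R_1+2$, or its conjugate | $>10$ | $(R_1,R_2,R_3,R_4)$, $R_1\ge2$ | $\ge9$ |
| 16 | long | $>10$ | long | $>9$ |

For $m<16$ the primary has dimension $\frac12(R_1+2R_2+3R_3)$ in $d=4$, and $R_1+R_2+\frac12(R_3+R_4)$ in $d=3$. We can ignore multiplets which contain free fields or conserved currents. In a free theory they are at most quadratic in the fields, and such terms are trivial above weight two.

Let us apply this to the free theory. The weight of $Q^m{\cal O}$ is $m/2$ plus the weight of ${\cal O}$. The highest weight state of a short primary can contain only fields which saturate the dimension formula. In $d=4$ these are three complex scalars $Z_i$ and one gaugino. The gaugino occurs only for $m=14$, and then the weight is at least eight. In $d=3$ they are four complex scalars $Z_i$.

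Thus below weight eight, ${\cal O}$ is a polynomial in the $Z_i^A$. Such polynomials are classified by a Young diagram $\lambda$, which specifies their representation under $GL(r)$. Their Dynkin labels are

$$
(\lambda_2-\lambda_3,\ \lambda_1-\lambda_2,\ \lambda_2+\lambda_3)\quad\hbox{and}\quad(\lambda_3+\lambda_4,\ \lambda_2-\lambda_3,\ \lambda_3-\lambda_4,\ \lambda_1-\lambda_2)
$$

in $d=4$ and $d=3$ respectively. The case $m=10$ cannot occur. What remains is

| weight | $\lambda$ | smallest diagram $\lambda_0$ |
|---|---|---|
| 4 | one row, $\lambda_1\ge4$ | $(4)$ |
| 6 | two rows, $\lambda_2\ge2$ | $(2,2)$ |
| 7 | three rows, $\lambda_3\ge2$ | $(2,2,2)$ |
| 7 | four rows ($d=3$ only) | $(1,1,1,1)$ |

The number of fields is the number of boxes. The diagrams $(4)$ and $(2,2)$ correspond to $f$ and $G$. There are no deformations of weight three or five, and none with three fields.

A vertex of weight $w_1$ and one of weight $w_2$ combine at weight $w_1+w_2-2$. Hence the terms of weight three and five vanish, and the terms of weight four and seven are themselves first order deformations. Only weight six has a source.

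Let ${\cal O}_\lambda$ be the product of leading principal minors of the matrix $Z_i^A$, one for each column of $\lambda$. Let ${\cal Q}$ be the product of the $m$ supercharges which do not annihilate it. Modulo total derivatives, the deformations of type $\lambda$ form the irreducible representation of $GL(r)\times Spin(n)$ generated by ${\cal Q}{\cal O}_\lambda$.

Now expand a first order deformation about the vacuum $X$, and call the part with $k$ fields ${\cal L}_k(X)$. Let $\partial_{AI}$ be the generator of constant shifts of the fluctuating scalars. It commutes with the free supercharges, and

$$
\frac{\partial}{\partial X^A_I}{\cal L}_k=\partial_{AI}{\cal L}_{k+1}. \tag{2.1}
$$

This has two consequences for $w<8$.

**(a)** *Every ${\cal L}_k(X)$ is annihilated by $\Delta_\xi=\sum_I(\xi^A\partial/\partial X^A_I)^2$, for every $\xi\in V$.*

Indeed, $\sum_I\partial_{AI}\partial_{BI}$ annihilates any polynomial in the $Z_i$. It also commutes with ${\cal Q}$ and with the R-symmetry. It therefore annihilates all the deformations in the table, and (2.1) gives the claim. Following [6], we call such functions pluri-harmonic.

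**(b)** *If ${\cal L}_{k-1}$ vanishes for all $X$, then ${\cal L}_k$ contains only the smallest diagrams $\lambda_0$.*

By (2.1), ${\cal L}_k$ is in the common kernel of the $\partial_{AI}$. This kernel is a sum of the inequivalent representations just described. If $\lambda\ne\lambda_0$, then ${\cal O}_\lambda={\cal O}_{\lambda_0}{\cal O}_\eta$ for a nonempty diagram $\eta$. In the inner product in which $\partial/\partial Z$ is adjoint to $Z$,

$$
\langle{\cal O}_{\lambda_0},{\cal O}_\eta(\partial){\cal O}_\lambda\rangle=\langle{\cal O}_\lambda,{\cal O}_\lambda\rangle>0 .
$$

So ${\cal O}_\eta(\partial){\cal Q}{\cal O}_\lambda$ has a nonzero component along ${\cal Q}{\cal O}_{\lambda_0}$, and $\lambda$ is not in the kernel.

In particular, $f$ is pluri-harmonic. Moreover, two theories with the same $f$ and $G$ agree through weight six.

To find the source for $G$ we use the six point amplitude, in the manner of [16]. At weight six it consists of a contact term and of exchange diagrams with two quartic vertices. The exchange diagrams are linear in

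$$
P_{ABC,DEF}=\sum_Kf_{KABC}f_{KDEF}.
$$

The supersymmetry Ward identities are linear equations for the contact term, with an inhomogeneous part linear in $P$. Two solutions differ by a first order deformation.

Take two scalars of flavor $\xi$ to zero momentum, one after the other, and contract their R-symmetry indices. Since there are no cubic vertices, each soft limit differentiates the amplitude with respect to $X$ [17]. The result is $\Delta_\xi$ of the four point amplitude. By the argument for (a), the ambiguity in the contact term drops out. Hence $\Delta_\xi G$ is a universal linear function of $P$.

This function is $GL(r)$ covariant, because the Ward identities do not involve the metric on $V$. The tensor $P$ lies in $(6)\oplus(4,2)$. The second derivatives of $G$ lie in

$$
(2)\otimes(2,2)=(4,2)\oplus(3,2,1)\oplus(2,2,2).
$$

Only one representation is common to both. Writing $G(a,b)=G_{AB,CD}a^Ab^Ba^Cb^D$, we conclude that

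$$
\Delta_\xi G(a,b)=\kappa\sum_K\left[f(e_K,\xi,a,a)f(e_K,\xi,b,b)-f(e_K,\xi,a,b)^2\right], \tag{2.2}
$$

where $e_K$ is an orthonormal basis of $V$. The constant $\kappa$ does not depend on the theory. It does not depend on $r$ either, since the external flavors can be restricted to any subspace. Equation (2.2) is the rigid counterpart of the equation found in supergravity in [13].

We also need boundary conditions. We work on the covering space of the moduli space. Its singularities are affine subspaces of codimension $n$, which we call walls, and loci of codimension at least $2n$. Let $\rho$ be the distance to a wall, near a generic point of it. As in [10], we treat the heavy fields as a perturbation of the rank one theory on the wall.

Without the perturbation, scale invariance fixes the coefficient of a term with weight $w$ and $k$ fields to scale as

$$
\rho^{\,4-w-k}\quad(d=4),\qquad\rho^{\,6-2w-k}\quad(d=3). \tag{2.3}
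$$

An insertion of an operator of dimension $\Delta$ multiplies this by $\rho^{\Delta-4}$ or $\rho^{2(\Delta-3)}$ respectively. Here and below, logarithms are understood. By the first table, each insertion gains at least $\rho^{n-2}$.

In the unperturbed theory the $r-1$ free multiplets do not scatter. Its $f$ therefore points along the unit normal $\hat n\in V$ of the wall. Its $G$ vanishes, since a Riemann tensor needs two directions. Thus

$$
f=c_0\,\frac{\hat n^{\otimes4}}{\rho^{\,n-2}}+O(1),\qquad G=O(\rho^{\,4-n}), \tag{2.4}
$$

where $c_0$ is a property of the rank one theory. Our uniqueness statement is the following.

**(c)** *Suppose that a pluri-harmonic function $h$ is $o(\rho^{2-n})$ at generic points of the walls, and tends to zero when all the W bosons become heavy. In $d=3$ suppose also that it is periodic in the dual photons. Then $h=0$.*

Choose $\xi\in V$ with $\alpha\cdot\xi\ne0$ for all roots, and consider the slice $X=X_0+\xi\otimes x$ with $x\in{\bf R}^n$. In $d=3$ take $\xi$ to be a period of the dual photons, so that the slice is ${\bf R}^7\times S^1$. For generic $X_0$ the slice meets the walls at finitely many generic points and misses the other singular loci. Away from these points $h$ is harmonic in $x$. Its singularities are weaker than that of the Green function, so they are removable. Since $h$ tends to zero at infinity, it vanishes by the maximum principle. The point $X_0$ was generic, so $h=0$ everywhere.

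## 3. Six derivative terms at two loops

We now compute $\kappa$ and construct solutions of (2.2). For $x+y+z=0$ in ${\bf R}^n$, define

$$
h_n(x)=\frac{\Gamma(\frac n2-1)}{|x|^{n-2}},\qquad
I_n(x,y,z)=\int_0^\infty d^3L\,(\det\Omega)^{\frac n2-3}\,e^{-L_1x^2-L_2y^2-L_3z^2}, \tag{3.1}
$$

where

$$
\Omega=\begin{pmatrix}L_1+L_3&L_3\\L_3&L_2+L_3\end{pmatrix},\qquad\det\Omega=L_1L_2+L_2L_3+L_3L_1 .
$$

In the two cases that we need most, the integral is elementary:

$$
I_6=\frac1{x^2y^2z^2},\qquad I_8=\frac{x^2+y^2+z^2}{x^4y^4z^4}. \tag{3.2}
$$

The one and two loop four point integrands are known [18]. They apply on the moduli space by dimensional reduction, with the masses playing the role of internal momenta [11]. In perturbation theory $n=10-d$.

At one loop the bracket in (1.1) is four times the sum of the three scalar boxes, with a factor $\alpha_A\alpha_B\alpha_C\alpha_D$ summed over all roots. At zero momentum this gives

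$$
f^{(1)}=\frac4{(4\pi)^{d/2}}\sum_{\alpha>0}\alpha^{\otimes4}\,h_n(\alpha\cdot X). \tag{3.3}
$$

The next term in the momentum expansion is proportional to $s+t+u=0$.

At two loops the diagrams are obtained by attaching four legs to the vacuum graph with three lines. The lines carry the roots $\alpha_1,\alpha_2,\alpha_3$ of a triple. (If one line is neutral, the result is symmetric in flavor and vanishes at order $s$.) Suppose that legs $1,2,3,4$ are attached to lines $i,j,k,l$. The coefficient of the scalar integral is then

$$
8N_T^2\,\alpha_{iA}\alpha_{jB}\alpha_{kC}\alpha_{lD}\,(s\,\epsilon_{il}\epsilon_{jk}-t\,\epsilon_{ij}\epsilon_{kl}),
$$

where $\epsilon$ is antisymmetric and $\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. The last factor is $s$ for the planar double box in the $s$ channel, $-s$ for the nonplanar one, and zero when three legs share a line. The symmetry factor $1/12$ of the vacuum graph cancels the twelve ways of assigning a triple to its lines.

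At zero momentum, each leg on line $i$ supplies a factor of the Schwinger parameter $L_i$. Since

$$
\sum_{ij}\epsilon_{ij}L_iL_j\,\alpha_{iA}\alpha_{jB}=\omega_{AB}\det\Omega ,
$$

we find

$$
G^{(2)}=\frac8{(4\pi)^d}\sum_TN_T^2\;\omega\otimes\omega\;I_n(\alpha\cdot X,\beta\cdot X,\gamma\cdot X). \tag{3.4}
$$

The Laplacian of $I_n$ is a boundary term, as happens in two loop supergravity [19]. Let $x=\alpha\cdot X$ and $y=\beta\cdot X$, and let $W$ be the integrand in (3.1). Put $v=(\alpha\cdot\xi,\beta\cdot\xi)^T$ and $k=\Omega v$. Direct differentiation gives

$$
\Delta_\xi W=\left(4|k_1x+k_2y|^2-2n\,v^T\Omega v\right)W
=-4\left[\frac{\partial(k_1^2W)}{\partial\Omega_{11}}+\frac{\partial(k_2^2W)}{\partial\Omega_{22}}+\frac{\partial(k_1k_2W)}{\partial\Omega_{12}}\right].
$$

In the last expression, the derivatives of the $k_i$ contribute $3\,v^T\Omega v$ and those of the determinant contribute $(\frac n2-3)\,v^T\Omega v$. On the face $L_3=0$ we have $k_1k_2=L_1L_2v_1v_2$, and the integral factorizes. The other two faces follow by symmetry. Therefore

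$$
\Delta_\xi I_n=4\sum_{\{\alpha,\beta\}\subset T}(\alpha\cdot\xi)(\beta\cdot\xi)\,h_n(\alpha\cdot X)\,h_n(\beta\cdot X). \tag{3.5}
$$

For three dimensions we will need a generalization of (3.3) and (3.4). Take any root system and any Weyl invariant numbers $b_\alpha$, and set

$$
\hat f=\sum_{\alpha>0}b_\alpha\,\alpha^{\otimes4}\,h_n(\alpha\cdot X),\qquad
\hat G=\sum_Tc_T\;\omega\otimes\omega\;I_n. \tag{3.6}
$$

Let $\alpha_-$ and $\alpha_+$ be a shortest and a longest root of $T$. We choose

$$
c_T=\tfrac14\,b_{\alpha_-}b_{\alpha_+}|\alpha_+|^2, \tag{3.7}
$$

with one exception. For three short roots of $G_2$ we take $c_T=\frac14b_S(b_S+3b_L)|\alpha_S|^2$, where $S$ and $L$ stand for short and long.

Write $c(\alpha,\beta)$ for the coefficient of the triple containing $\alpha$ and $\beta$, or zero if there is none. For roots which are not parallel,

$$
c(\alpha,\beta)-c(\alpha,-\beta)=-\tfrac12\,b_\alpha b_\beta\;\alpha\cdot\beta. \tag{3.8}
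$$

If $\alpha\cdot\beta=0$, this follows by reflecting in $\beta$. Otherwise we may take $\alpha\cdot\beta<0$. Then $\alpha+\beta$ is a root, whose length is that of the shorter of $\alpha$ and $\beta$, and $\alpha\cdot\beta=-\frac12|\alpha_+|^2$. The difference $\alpha-\beta$ is a root only for two short roots of $G_2$. The exceptional coefficient accounts for precisely this case.

Combining (3.5) and (3.8), we obtain

$$
\Delta_\xi\hat G(a,b)=-2\sum_{\{\alpha,\beta\}}b_\alpha b_\beta\,(\alpha\cdot\beta)(\alpha\cdot\xi)(\beta\cdot\xi)\,\omega(a,b)^2\,h_n(\alpha\cdot X)h_n(\beta\cdot X), \tag{3.9}
$$

where the sum is over unordered pairs of positive roots. This sum is just the sum in (2.2), evaluated on $\hat f$. So (3.6) solves (2.2) with $\kappa=-2$.

Now $N_T^2=\frac12|\alpha_+|^2$, except for three short roots of $G_2$, where $N_T^2=2|\alpha_S|^2$. Hence (3.3) and (3.4) are the case $b_\alpha=4(4\pi)^{-d/2}$ of (3.6). For $SU(3)$ the source is nonzero, and at weak coupling (3.3) and (3.4) are the leading terms of $f$ and $G$. We conclude that in both dimensions

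$$
\kappa=-2 .
$$

## 4. Six derivative terms in $N=4$ in $d=4$

The walls are the subspaces $\alpha\cdot X=0$. On each of them the interacting theory has gauge algebra $su(2)$. By [1], the constant $c_0$ in (2.4) has its one loop value $1/4\pi^2$ for every coupling. By scale invariance, all the couplings that we consider decay when the W bosons become heavy.

The difference between $f$ and (3.3) satisfies the conditions of (c). We therefore recover the known result [4]

$$
f=\frac1{4\pi^2}\sum_{\alpha>0}\frac{\alpha^{\otimes4}}{|\alpha\cdot X|^4}. \tag{4.1}
$$

It follows that the exact $G$ and the two loop expression (3.4) obey (2.2) with the same source. Their difference is pluri-harmonic. Near a wall both are $O(\rho^{-2})$, the first by (2.4) and the second by (3.2). By (c) they are equal. This proves (1.2).

The expressions (4.1) and (1.2) are unchanged when all the roots are rescaled. They are therefore independent of the complexified coupling $\tau$. By (b), the theories at two values of $\tau$ agree in all their terms through weight six, with any number of fields. With canonical fields, an amplitude of weight $w$ at $\ell$ loops is proportional to $g^{2\ell+2-w}$. Thus all the amplitudes of weight six arise at two loops, and they receive neither higher loop nor instanton corrections.

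We can make two checks. First, S-duality requires (1.2) to be invariant under the exchange of roots and coroots, which is not manifest. Let $x=X_1$ and $y=X_2$, and consider the component $G_{12,12}$. For $B_2$ and $C_2$ the sums in (1.2) are respectively

$$
\frac1{x^2y^2}\left[\frac1{(x+y)^2}+\frac1{(x-y)^2}\right]
\quad\hbox{and}\quad
\frac2{(x+y)^2(x-y)^2}\left[\frac1{x^2}+\frac1{y^2}\right].
$$

These are equal.

Second, for $U(N)$ we can regard two D3-branes as probes in the field of the others [20]. The exchange amplitude is proportional to the Green function of $\nabla^2+sH$, where $H=\sum_k(2\pi^2|X-X_k|^4)^{-1}$. We expand it to first order in $s$ and use

$$
\int\frac{d^6X}{|X-X_1|^4|X-X_2|^4|X-X_k|^4}=\frac{\pi^3}{X_{12}^2X_{1k}^2X_{2k}^2}.
$$

The result is

$$
\frac{G_{12,12}}{f_{1122}}=\sum_{k>2}\frac{X_{12}^2}{8\pi^2X_{1k}^2X_{2k}^2}.
$$

This agrees with (1.2) and (4.1), including the sign and normalization.

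## 5. Six derivative terms in $N=8$ in $d=3$

We take the gauge group to be simply connected, which does not affect the local couplings. The eighth component $X_8$ is the dual photon. Let $\mu=2\alpha/|\alpha|^2$ be the coroots. A monopole instanton of charge $\mu$ carries flux $2\pi\mu$ and comes with a phase $\exp(2\pi i\,\mu\cdot X_8)$.

In the $SU(2)$ theory there is one interacting point in each period of this phase. The other orbifold point is free [14], and on the covering space the effective action is regular there. At higher rank, choose the origin of $X_8$ to lie on a wall of each simple root. The simple reflections then fix the origin, and the Weyl group generates all the other walls. They are the loci

$$
x_{\mu,p}\equiv\mu\cdot X-p\,\hat e_8=0,\qquad p\in{\bf Z}, \tag{5.1}
$$

where $\hat e_8$ is the unit vector in the eighth direction.

The same rank one superconformal theory appears on every wall, and it has no marginal deformations. So there is a single constant $c_0$ in (2.4). When all the W bosons are heavy the theory is weakly coupled, and the higher derivative couplings tend to zero. Thus (c) shows that $f$ is the sum of $c_0\,\hat n^{\otimes4}/\rho^6$ over the walls.

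For a root $\alpha$ the walls are spaced by $|\alpha|/2$. Far from them the sum becomes an integral, equal to $3\pi c_0\,\hat n^{\otimes 4}/4|\alpha|\rho^5$. The one loop result (3.3) is $3\,\hat n^{\otimes 4}/8\pi|\alpha|\rho^5$. Hence $c_0=1/2\pi^2$, and

$$
f=\frac1{2\pi^2}\sum_{\mu>0}\sum_{p\in{\bf Z}}\frac{|\mu|^2\,\mu^{\otimes4}}{|x_{\mu,p}|^6}. \tag{5.2}
$$

For $SU(2)$ this is the result of [3].

Equation (5.2) is a sum over images of $\hat f$ in (3.6), for the system of coroots, with $n=8$ and $b_\mu=|\mu|^2/4\pi^2$. We claim that $G$ is the corresponding sum over images of $\hat G$:

$$
G=\sum_Tc_T\;\omega\otimes\omega\sum_{p,q\in{\bf Z}}\frac{x^2+y^2+z^2}{x^4\,y^4\,z^4},
\qquad x=x_{\mu,p},\quad y=x_{\nu,q},\quad z=-x-y. \tag{5.3}
$$

Here $T=\{\mu,\nu,-\mu-\nu\}$ runs over the triples of coroots, $\omega=\mu\wedge\nu$, and

$$
c_T=\frac{|\mu_-|^2|\mu_+|^4}{64\pi^4}. \tag{5.4}
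$$

For three short coroots of $G_2$, this coefficient is multiplied by ten.

To prove the claim, note that the summand in (5.3) is $1/(x^2y^4z^4)$ plus two permutations. Any two of the three integers which label the images of $x,y,z$ can be used as summation variables. So the series and its derivatives converge absolutely away from the walls. The sum is periodic, decays when the W bosons become heavy, and is $O(\rho^{-4})$ at a generic point of a wall.

Now apply (3.5) term by term. For each pair of coroots in $T$, the two associated integers run independently over ${\bf Z}$. We thus obtain (3.9) with each $h_8$ replaced by its sum over images. This is the source in (2.2) for the exact coupling (5.2).

The difference between the true $G$ and (5.3) is therefore pluri-harmonic. By (2.4) it is $O(\rho^{-4})$, and by (c) it vanishes. By (b), all the other terms of weight six are then uniquely fixed.

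The instantons are exhibited by Poisson resummation of (3.1). Let $r_1,r_2,r_3$ be the lengths of $\mu\cdot X$, $\nu\cdot X$ and $(\mu+\nu)\cdot X$ in the seven noncompact directions. Then

$$
G=\pi\sum_Tc_T\;\omega\otimes\omega\sum_{p,q}e^{2\pi i(p\mu+q\nu)\cdot X_8}
\int d^3L\,\sqrt{\det\Omega}\;e^{-\sum_iL_ir_i^2-\pi^2(p,q)\Omega^{-1}(p,q)^T}. \tag{5.5}
$$

The term $p=q=0$ involves $I_7$ and is of two loop order. For $SU(N)$ with $|\alpha|=g$, rewriting it in terms of roots gives the coefficient $g^2/16\pi^3$. This agrees with (3.4), and it checks the period of the dual photon.

The remaining terms are exponentially small. To find their action we use

$$
(p,q)\,\Omega^{-1}(p,q)^T=\min_\theta\left[\frac{(p+\theta)^2}{L_1}+\frac{(q+\theta)^2}{L_2}+\frac{\theta^2}{L_3}\right]
$$

and minimize the exponent over the $L_i$. This gives

$$
S=2\pi\min_\theta\left(|p+\theta|\,r_1+|q+\theta|\,r_2+|\theta|\,r_3\right). \tag{5.6}
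$$

For charge $\mu$ this is the monopole action $2\pi r_1$. For charge $\mu-\nu$ it is $2\pi(r_1+r_2)$, the action of two distinct monopoles. Only multiples of a single coroot occur in $f$, while every charge in the lattice spanned by a triple occurs in (5.5).

Since $\mu$ and $\nu$ are independent, no term of (5.5) with $(p,q)\ne0$ is neutral. The average of $G$ over the dual photons is therefore exactly its two loop value. It has no corrections from higher loops or from instanton–anti-instanton pairs.

At strong coupling only the walls through the origin remain. For $U(N)$ we obtain the exact three body coupling on the moduli space of $N$ M2-branes,

$$
G=\frac1{8\pi^4}\sum_{i<j<k}\omega_{ijk}\otimes\omega_{ijk}\;\frac{X_{ij}^2+X_{jk}^2+X_{ki}^2}{X_{ij}^4\,X_{jk}^4\,X_{ki}^4},
\qquad\omega_{ijk}=(e_i-e_j)\wedge(e_j-e_k). \tag{5.7}
$$

It is $Spin(8)$ invariant, and it holds at finite $N$. There is no four body term.

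## 6. Seven derivative terms in $d=4$ and $d=3$

In $d=3$, a loop of massless fields with two weight four vertices has weight seven. It is determined by $f$. It is also odd in the square root of a Mandelstam invariant, so it separates from the local terms. In $d=4$ such loops begin at weight eight. We now show that the local terms of weight seven vanish in both dimensions.

Suppose that they do not, and let ${\cal L}_k$ be the nonzero term with the fewest fields. By (b), it is of type $(2,2,2)$ or, in $d=3$, of type $(1,1,1,1)$. By (a) it is pluri-harmonic, and it decays at infinity. It remains to bound it near a wall. The scaling (2.3) gives $\rho^{-9}$ in $d=4$. In $d=3$ it gives $\rho^{-14}$ and $\rho^{-12}$ for the two types.

Decompose $V$ into $\hat n$ and the $r-1$ free directions. The representations of $GL(r-1)$ that appear are obtained by removing at most one box from each column of the diagram. They therefore contain $(2,2)$ or $(1,1,1)$ respectively. So at least four legs, or at least three, belong to the free multiplets, and the coupling has no part that is totally symmetric in their flavors. In particular, it vanishes in the unperturbed theory.

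Consider one insertion of an operator with $m=8$. The highest weight state of its primary is $Z_1^{A_1}\cdots Z_1^{A_j}$ times an operator of the rank one theory. It is totally symmetric in the free flavors, so it cannot contribute.

Two insertions gain at least $\rho^8$ in $d=4$ and $\rho^{12}$ in $d=3$. They give at most $\rho^{-1}$ and $\rho^{-2}$ respectively.

This leaves one insertion with $m>8$, and there are three cases.

* In $d=4$ it has $\Delta\ge10$, and gives at most $\rho^{-3}$.
* In $d=3$ it has $\Delta\ge7$, and for type $(1,1,1,1)$ it gives at most $\rho^{-4}$.
* For type $(2,2,2)$ in $d=3$, the value $\Delta=7$ would require an $m=10$ primary of dimension two which contains four free fields. This primary would lie entirely in the free theory, where $m=10$ does not occur. Hence $\Delta\ge15/2$, and the contribution is at most $\rho^{-5}$.

In every case ${\cal L}_k=o(\rho^{2-n})$. By (c) it vanishes, which is a contradiction.

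We conclude that, for any gauge group, the effective action through weight seven is fixed by (4.1) and (1.2) in four dimensions, and by (5.2) and (5.3) in three. In four dimensions it is independent of $\tau$. This statement cannot be extended to weight eight. There the one loop box already gives a term proportional to $(s^2+t^2+u^2)\sum_\alpha\alpha^{\otimes4}/|\alpha\cdot X|^8$, which scales as $g^{-4}$, and higher loops and instantons contribute as well [21].
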